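# Exact results on the sign of the GMR-effect in disordered multilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the disorder-averaged giant magnetoresistance (GMR) of phase-coherent multilayers with the current perpendicular to the planes. The spacers are assumed to mix the $N$ conduction channels isotropically. The magnetic films may have any band structure and any disorder, and all interference terms are kept. For an even number of statistically identical films, the conductance difference is an exact sum of squares whenever the nonmagnetic scatterers occur in pairs. Interface disorder alone therefore cannot invert the effect. A single nonmagnetic layer in the spacer can invert it, without any induced moment. For weakly reflecting films this happens if the conductance of that layer is below $e^2/2h$ per spin, and does not happen above $e^2/h$; both constants are optimal. For every $N$ the inverse GMR can approach $-100\%$. An inverse GMR is also proved for a laterally infinite binary tight-binding system.

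## 1 Introduction

The giant magnetoresistance of a metallic multilayer is measured by

$$
{\rm GMR}=\frac{\Delta\Gamma}{\Gamma_{\uparrow\downarrow}},\qquad \Delta\Gamma=\Gamma_{\uparrow\uparrow}-\Gamma_{\uparrow\downarrow}, \tag{1}
$$

where $\Gamma_{\uparrow\uparrow}$ and $\Gamma_{\uparrow\downarrow}$ are the conductances for parallel and antiparallel alignment of the films. A basic question is how the size and the sign of (1) depend on the arrangement of the impurities.

Moser, Krey, Paintner and Zellermann [1] examined this numerically for an Fe/V cell of 192 atoms. They considered (i) interchanged atoms spread over all interfaces, (ii) the same defects on one interface, (iii) small islands at the interfaces, and (iv) an Fe impurity inside the V spacer. Increasing disorder at first enhanced the GMR in case (i), but reduced it in case (ii). Case (iv) gave an *inverse* GMR of about $-50\%$ in a binary system. They attributed this to a moment that the impurity carries only in the parallel state, and they cautioned that the cell was small and the error bars large.

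Later work treated larger coherent samples [2–4], or dilute impurities from first principles within Boltzmann theory [5]. The trends turned out to depend strongly on the model parameters [2]. Random-matrix theories [6] are more general, but have been evaluated mainly in the semiclassical limit. An inverse effect is known to arise from films of opposite spin asymmetry [7], from resonant impurity levels in a barrier [8], and from interference at particular spacer thicknesses [9,10]. We know of no general result on the sign of the *averaged* quantum GMR of identical films.

Here we derive such results for the current perpendicular to the planes (CPP), with any number of channels.

- Disorder of types (i) and (iii) never gives an inverse GMR. Distributing disorder at random over the films gives at least as large a $\Delta\Gamma$ as concentrating it in one of them, as in case (ii).
- In case (iv) an induced moment is not necessary. One nonmagnetic layer suffices, and we find the threshold for it.
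- The resulting inverse GMR can approach $-50\%$ with nonrandom films and $-100\%$ with random ones.

These are exact statements about the model of Section 2. They are not a new material calculation for Fe/V.

## 2 Formalism

We work at zero temperature, with collinear moments and without spin–orbit coupling, so that each spin direction has a real Hamiltonian. Between ideal leads, the Kubo conductance for one spin is $e^2/h$ times

$$g={\rm tr}\,t^\dagger t=\sum_{n=1}^N T_n ,$$

where $t$ is the transmission matrix [11]. From now on $\Gamma$ denotes the ensemble average of $g$, summed over both spins.

The stack consists of *layers* of two kinds. A *film* is a ferromagnetic slab together with its interfaces and the polarized spacer atoms next to them. A *nonmagnetic layer* is an impurity plane or a disordered piece of spacer. We make three assumptions.

**(A) Independence.** Different layers are independent. Within a layer the Hamiltonian and the disorder are arbitrary, with $T_n>0$.

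**(B) Isotropy.** Successive layers are joined by reflectionless spacer sections. Their transmission matrices $U$ are independent and uniformly (Haar) distributed on ${\rm U}(N)$. The reverse transmission matrix is $U^T$.

**(C) Rigidity.** The statistics of a film depend only on whether the electron has majority ($+$) or minority ($-$) spin in it. Those of a nonmagnetic layer depend neither on the spin nor on the alignment.

Assumption (B) is the usual isotropy hypothesis of random-matrix transport theory [12,13]. For $N=1$ it only requires a random phase, and in Section 4.4 we derive it from thickness fluctuations. Assumption (C) excludes the induced moment of [1].

The transfer matrices form a group isomorphic to ${\rm Sp}(2N,\mathbb R)$. Each has a polar decomposition [12,13]

$$
M=k\,\Lambda(x)\,k',\qquad
\Lambda(x)=\begin{pmatrix}\cosh x&\sinh x\\ \sinh x&\cosh x\end{pmatrix},\qquad
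k=\begin{pmatrix}u&0\\0&\bar u\end{pmatrix}. \tag{2}
$$

Here $u$ is unitary, $k'$ has the same form as $k$, $x$ is real diagonal, and $T_n=\cosh^{-2}x_n$.

The conductance does not depend on $k,k'$, and a spacer section is a matrix of type $k$. By (B) we may therefore take $k,k'$ independent and uniform in every layer. We call the resulting distribution of $M$ the *law* of the layer. Layers in series have as their law the convolution, written $\mu\nu$. We put $g[\mu]=\int g\,d\mu$, and extend this linearly to differences of laws.

## 3 The averaged conductance

**Lemma 1.** *The order of the layers is irrelevant: $\mu\nu=\nu\mu$.*

*Proof* (Gelfand's argument). The map $M\mapsto M^\dagger$ reverses products. By (2) it leaves every law unchanged, including $\mu\nu$. ∎

The next lemma is the main tool.

**Lemma 2.** *There are weights $w_\lambda\ge0$ and functions $F_\lambda\geq 0$ of the transmission eigenvalues, depending only on $N$, such that for all laws*

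$$
g[\mu\nu]=\frac{g[\mu]\,g[\nu]}{N}+\sum_\lambda w_\lambda\,F_\lambda[\mu]\,F_\lambda[\nu]. \tag{3}
$$

*Proof.* Fix the eigenvalues $T$ and $T'$ of the two layers, regarded as diagonal matrices. Their inner unitary factors can be absorbed in $U$, and the outer ones drop out of $g$. With $Z=\sqrt{1-T}$ and $W=\sqrt{1-T'}$, multiple reflection gives

$$
t=\sum_{n\ge0}\sqrt{T'}\,\big(UZU^TW\big)^n\,U\sqrt T .
$$

The series converges uniformly in $U$, since $\|Z\|,\|W\|<1$.

For pairs $\xi=(Z,u)$ and $\zeta=(W,v)$, each consisting of a complex symmetric matrix and a vector, define

$$
B_n(\xi,\zeta)=v^T(ZW)^nu,\qquad U\xi=(UZU^T,Uu).
$$

Then $t_{ji}=\sum_nB_n(U\xi_i,\zeta_j)$, with the real pairs $\xi_i=(Z,\sqrt T e_i)$ and $\zeta_j=(W,\sqrt{T'}e_j)$.

The polynomial $B_n$ is homogeneous of degree $n$ in $Z$ and linear in $u$. It is therefore a linear function of

$$
\psi_n(\xi)=Z^{\otimes n}\otimes u\ \in\ E_n={\rm Sym}^n({\rm Sym}^2\mathbb C^N)\otimes\mathbb C^N ,
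$$

and likewise of $\psi_n(\zeta)$. These vectors span $E_n$. Hence there is a unique operator $\hat B_n$ with

$$
B_n(\xi,\zeta)=\langle\psi_n(\bar\zeta)|\hat B_n|\psi_n(\xi)\rangle .
$$

Substitution shows that $B_n(U\xi,\bar U\zeta)=B_n(\xi,\zeta)$. Thus $\hat B_n$ commutes with the action of ${\rm U}(N)$ on $E_n$.

We now use two classical facts [14]:

- ${\rm Sym}^n({\rm Sym}^2\mathbb C^N)$ contains exactly once each irreducible representation whose Young diagram has $2n$ boxes in at most $N$ rows, all of even length, and contains no others.
- Tensoring with $\mathbb C^N$ adds one box, once in each allowed position (Pieri's rule).

A resulting diagram $\lambda$ has exactly one odd row, so it determines the diagram from which it came. No representation therefore occurs twice in $\bigoplus_nE_n$. By Schur's lemma $\hat B_n=\sum_\lambda c_\lambda P_\lambda$, where the $P_\lambda$ are the orthogonal projectors onto the irreducible components.

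Let $d_\lambda$ be the dimension of the component $\lambda$. Schur's orthogonality relations give

$$
\int|t_{ji}|^2\,dU=\sum_n\sum_{\lambda\subset E_n}\frac{|c_\lambda|^2}{d_\lambda}\,\|P_\lambda\psi_n(\xi_i)\|^2\,\|P_\lambda\psi_n(\zeta_j)\|^2 .
$$

Sum over $i,j$, and put $w_\lambda=|c_\lambda|^2/d_\lambda$ and $F_\lambda=\sum_i\|P_\lambda\psi_n(\xi_i)\|^2$. The term $n=0$ has $w=1/N$ and $F=g$, and is written separately in (3). All terms are nonnegative, so they can be averaged one by one over $T$ and $T'$. ∎

Consequently

$$(\delta,\delta')=g[\delta\delta']$$

is a positive semidefinite scalar product on real linear combinations of laws. We write $\|\delta\|^2=(\delta,\delta)$. Related expansions are used for chaotic cavities [15] and for thick disordered wires [16]. What we need is that (3) holds for arbitrary layers at finite $N$, with nonnegative weights.

For $N=1$ a layer is described by its *resistance* $(1-T)/T=\sinh^2x$. Multiplying two matrices (2), one finds that resistances $a,b$ combine to

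$$a+b+2ab+2\sqrt{ab(1+a)(1+b)}\,\cos\phi ,$$

with a uniform phase $\phi$. The mean of $(p+q\cos\phi)^{-1}$ is $(p^2-q^2)^{-1/2}$. Hence two layers have mean transmission $1/(1+a+b)$. Applying the same integral once more, three layers $a,b,c$ in any order have mean transmission

$$
\tau(a,b)=\big[(1+a+b+c)^2+4abc\big]^{-1/2}. \tag{4}
$$

This three-barrier average is known [17]. Below we use it to determine the sign of the GMR.

## 4 Results for the GMR

### 4.1 Cases (i) to (iii), and some remarks

Let $\mu_\pm$ be the two laws of a film. We call a stack *paired* if it has $2m$ films with these laws, and if its nonmagnetic layers can be grouped into pairs of equal law. The positions of the layers are arbitrary. Let $\sigma$ be the convolution of one member of each pair, and put $h_\pm=\sigma\mu_\pm^m$.

**Result 1.**

*(a) For a paired stack,*

$$
\Delta\Gamma=\frac{(g[h_+]-g[h_-])^2}{N}+\sum_\lambda w_\lambda\big(F_\lambda[h_+]-F_\lambda[h_-]\big)^2\ \ge\ 0. \tag{5}
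$$

*(b) Inserting any further nonmagnetic layer into a paired stack cannot increase $|\Delta\Gamma|$.*

*(c) Consider two films with no other layer. Let $\Delta\Gamma_{\rm conc}$ refer to one clean and one disordered film. Let $\Delta\Gamma_{\rm spread}$ refer to two films, each independently clean or disordered with probability $1/2$, so that the mean impurity content is the same. With $\delta=\mu_+-\mu_-$ for the clean film and $\delta'$ for the disordered one,*

$$
\Delta\Gamma_{\rm spread}-\Delta\Gamma_{\rm conc}=\tfrac14\|\delta-\delta'\|^2\ge0 . \tag{6}
$$

*Proof.* (a) In the antiparallel state each spin meets $m$ films of either kind. By Lemma 1,

$$\Gamma_{\uparrow\uparrow}=g[h_+^2]+g[h_-^2],\qquad \Gamma_{\uparrow\downarrow}=2g[h_+h_-].$$

Thus $\Delta\Gamma=\|h_+-h_-\|^2$, and (3) gives (5).

(b) Let $\kappa$ be the law of the new layer and $h=h_+-h_-$. The number $s_j=(\kappa^jh,h)$ is the value of $\Delta\Gamma$ with $j$ copies of the layer inserted, so $|s_j|\le2N$. The Cauchy–Schwarz inequality gives $s_j^2\le s_0s_{2j}$. If $s_0=0$, then $s_1=0$. Otherwise iteration yields

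$$|s_1|/s_0\le(2N/s_0)^{2^{-l}}$$

for every $l$, and hence $|s_1|\le s_0$.

(c) We have $\Delta\Gamma_{\rm conc}=(\delta,\delta')$ and $\Delta\Gamma_{\rm spread}=\|(\delta+\delta')/2\|^2$. Subtraction gives (6). ∎

We add three remarks.

1.) Eq. (5) covers interchanged atoms, islands and any other disorder within the films, provided it is statistically the same for all of them. It holds in the metallic and in the localized regime.

2.) A diffusive spacer obeying the Dorokhov–Mello–Pereyra–Kumar (DMPK) equation [12,13] consists of two halves of equal law. It is therefore paired by itself.

3.) The cell of case (iv) in [1] has two films and one impurity layer. An even number of independent copies of such a cell is paired. Under (A) and (B), an inversion in that geometry thus requires a violation of (C), such as the induced moment proposed in [1].

### 4.2 Case (iv): the threshold for inversion

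We now take two films with laws $\mu_\pm$ and *one* nonmagnetic layer $C$ between them. Let $C$ have fixed eigenvalues $T_n$, and put

$$
g=\sum_nT_n,\qquad g_p=\sum_nT_n^p,\qquad Q=(g-1)(g^2+3g_2)+4g_3 .
$$

**Result 2.** *Suppose that the total reflection of a film, i.e. $N$ minus its conductance, is at most $\epsilon$ for both spins and all disorder configurations. Then, as $\epsilon\to0$ at fixed $N$ and $C$,*

$$
\Delta\Gamma=\frac{2\,(g[\mu_+]-g[\mu_-])^2}{N^2(N+1)^2}\;Q+O(\epsilon^3). \tag{7}
$$

*For every $N$, one has $Q<0$ if $g<1/2$ and $Q>0$ if $g\ge1$. Neither constant can be improved.*

Thus $Q$ fixes the sign of the GMR for weakly reflecting films whose spin contrast $|g[\mu_+]-g[\mu_-]|$ is comparable to $\epsilon$.

*Proof.* For a smooth function $f(M)$ that is independent of the factors $k,k'$ in (2), put

$$\mathcal A_xf(M)=\int f(Mk\Lambda(x))\,dk .$$

This is even in $x$, as one sees by conjugating $\Lambda(x)$ with $u=i\mathbb 1$.

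The term quadratic in $x$ involves the average of a symmetric two-tensor over ${\rm U}(N)$. This group acts irreducibly on the tangent space of ${\rm Sp}(2N,\mathbb R)/{\rm U}(N)$. The quadratic term is therefore a constant times $|x|^2$ times the Laplacian of that space. The radial part of the Laplacian is, up to normalization, the DMPK operator [13,18]

$$
L=\sum_nT_n^2\,\partial_n(1-T_n)\,\partial_n+\sum_{n\ne l}\frac{T_nT_l(1-T_n)}{T_n-T_l}\,\partial_n,\qquad \partial_n=\frac{\partial}{\partial T_n}.
$$

Combining the terms $(n,l)$ and $(l,n)$ gives the familiar moment relations [19]

$$
\begin{aligned}
Lg&=-\tfrac12(g^2+g_2),\\
L(g^2)&=-g^3-gg_2+2g_2-2g_3,\\
Lg_2&=g^2+g_2-2gg_2-2g_3 .
\end{aligned}
$$

Hence $L^2g=Q/2$.

At $M=1$ we have $\mathcal A_xg=N-|x|^2+O(|x|^4)$ and $Lg=-N(N+1)/2$. This fixes the constant:

$$
\mathcal A_xf=f+\alpha|x|^2Lf+O(|x|^4),\qquad \alpha=\frac2{N(N+1)} .
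$$

By Lemma 1, the mean conductance for films with parameters $x,y$ is $\mathcal A_x\mathcal A_yg$, evaluated at $C$. To obtain $\Delta\Gamma$, we integrate both $x$ and $y$ against $\mu_+-\mu_-$. This measure has total mass zero, so terms depending on only one variable drop out. What remains is the integral of

$$
(\mathcal A_x-1)(\mathcal A_y-1)g=\alpha^2|x|^2|y|^2L^2g+O(\epsilon^3).
$$

Since $|x|^2$ equals the total reflection of the film up to $O(\epsilon^2)$, Eq. (7) follows.

For $g\ge1$ we have $Q\ge4g_3>0$. On the other hand, $g_3\le g^3$ and $g_3\le gg_2$ imply

$$Q\le(2g-1)(g^2+3g_2),$$

which is negative for $g<1/2$. If all $T_n$ are equal, $Q$ changes sign at

$$
g=\frac{N(N+3)}{N(N+3)+4}. \tag{8}
$$

This equals $1/2$ for $N=1$ and tends to $1$ as $N\to\infty$, which proves optimality. ∎

For one channel the restriction to weak reflection can be removed.

**Result 3.** *Let $N=1$. Let the films have nonrandom resistances $a<b$ for the two spin directions, and let $C$ have resistance $c$.*

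*(a) The GMR is positive for all such $a,b$ if and only if $c\le1$.*

*(b) One always has ${\rm GMR}>-1/2$.*

*(c) For $a=0$, the GMR is negative if and only if*

$$
c>b+\sqrt{1+b}. \tag{9}
$$

*Proof.* We have $\Delta\Gamma=\tau(a,a)+\tau(b,b)-2\tau(a,b)$. This is the integral of the mixed derivative of $\tau$ over the square $[a,b]^2$. With $S=1+a+b+c$, Eq. (4) gives

$$
\partial_a\partial_b\tau=\tau^5\big[\,2(1-c)(S^2-2abc)+6cS(a+b)\,\big].
$$

For $c\le1$ this is positive away from $a=b=0$, because $S^2>4ab$. For $c>1$ it is negative near $a=b=0$. This proves (a).

Part (b) follows from $\tau(a,a)\ge\tau(a,b)$ and $\tau(b,b)>0$.

For (c), put $\gamma=1+c$. Then $\Delta\Gamma<0$ reads

$$
\big[\gamma(\gamma+4b+4b^2)\big]^{-1/2}<\frac{\gamma-b}{\gamma(\gamma+b)} .
$$

This holds precisely when $\gamma>b$ and $(1+b)(\gamma-b)^2>\gamma^2$. Solving for $\gamma$ gives (9). ∎

### 4.3 Strong inversion for any number of channels

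Let $C$ now be a *pinhole*, with one channel of resistance $c$ and all others closed. The conductance is continuous in the scattering matrix of $C$, so the closed channels may afterwards be given small positive transmissions.

Consider one film as seen from the open channel, which we label 1. Its reflection matrix is $r=U\sqrt{1-T}\,U^T$. The closed channels, labelled $\perp$, return every wave to the film. For unit amplitude emitted in channel 1, the wave incident on the film and the amplitude returning to channel 1 are

$$
\varphi=\big(1,\ (1-r_{\perp\perp})^{-1}r_{\perp1}\big),\qquad z=(r\varphi)_1 .
$$

Current conservation gives

$$
1-|z|^2=\varphi^\dagger(1-r^\dagger r)\varphi . \tag{10}
$$

Replacing $U$ by ${\rm diag}(e^{i\theta},1,\dots,1)\,U$ multiplies $z$ by $e^{2i\theta}$. The phase of $z$ is therefore uniform and independent of $|z|$. Each film thus acts as a one-channel layer with the random resistance $\rho=|z|^2/(1-|z|^2)$, and Eq. (4) applies. Let $\bar\rho_\pm$ be the mean of $\rho$ for the two spins.

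**Result 4.** *Let $N$ be arbitrary.*

*(a) If the transmission eigenvalues of the films are bounded away from zero, then as $c\to\infty$*

$$
\Delta\Gamma=-\frac{2(\bar\rho_+-\bar\rho_-)^2}{c^2}+O(c^{-3}). \tag{11}
$$

*Every such spin valve with $\bar\rho_+\neq\bar\rho_-$ is therefore inverted by a sufficiently opaque pinhole.*

*(b) With nonrandom film eigenvalues the GMR can approach $-50\%$. With random ones its infimum is $-100\%$.*

*Proof.* (a) By (10), $\rho\le1/\min_nT_n$ is bounded. Eq. (4) has the expansion

$$\tau(a,b)=\frac1c-\frac{1+a+b+2ab}{c^{2}}+O(c^{-3}).$$

Only the term $2ab$ contributes to $\Delta\Gamma$ at order $c^{-2}$, and it gives (11).

(b) Take first a film with all eigenvalues equal to $\theta$, so that $r=\sqrt{1-\theta}\,UU^T$. The function $\det(1-(UU^T)_{\perp\perp})$ is real analytic in $U$ and is nonzero at $U=i\mathbb 1$. It is therefore nonzero almost surely, and $\varphi$ has a finite limit as $\theta\to0$. By (10), $\theta\rho=|z|^2/\|\varphi\|^2$ tends almost surely to a finite positive number.

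Now choose the following parameters:

- For minority spin, all film eigenvalues equal $\theta$.
- For majority spin, the film is transparent with probability $p$, and otherwise has all eigenvalues equal to $\theta^2$.
- The pinhole has $c=\theta^{-3/2}$.

As $\theta\to0$, Eq. (4) gives the following almost sure limits. If both films are transparent, or if one is transparent and the other has $\rho\sim\theta^{-1}$, then $c\tau\to1$. If both have $\rho\sim\theta^{-1}$, then $c\tau\le\sqrt{c/(4\rho\rho')}\to0$. If one has $\rho\sim\theta^{-2}$, then $c\tau\le c/\rho\to0$.

Since $c\tau\le1$, dominated convergence gives $c\Gamma_{\uparrow\uparrow}\to p^2$ and $c\Gamma_{\uparrow\downarrow}\to2p$. Hence

$$
{\rm GMR}\to\frac p2-1 .
$$

The choice $p=1$ is nonrandom and gives $-1/2$. The limit $p\to0$ gives $-1$, and (1) can never be smaller than that. ∎

In particular, the bound in Result 3(b) is sharp.

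### 4.4 A laterally infinite binary system

Take a simple cubic lattice with one orbital per site and nearest-neighbour hopping $-1$. The leads and spacers consist of atoms B with level $0$. Atoms A have the level $V<0$ when unpolarized. When polarized, they have the levels $2V$ and $0$ for majority and minority spin. Each film has three polarized monolayers of A, and $C$ is one unpolarized monolayer of A. The two B sections next to $C$ have independent thicknesses $d_1,d_2$, uniform on $\{1,\dots,D\}$, and we let $D\to\infty$.

The wave vector $k_\parallel$ is conserved, so each open channel is a problem with $N=1$. Write the Fermi energy as $-6+\eta_F$, and the longitudinal energy of a channel as

$$e=-2\cos q=-2+\eta,\qquad 0<\eta\le\eta_F .$$

For almost every $k_\parallel$ the number $q/\pi$ is irrational. The round-trip phases $2qd_1$ and $2qd_2$ then become independent and uniform. The transmission is continuous in these phases and bounded by one. By dominated convergence, the conductance per area is thus obtained by integrating (4) over $k_\parallel$. Assumption (B) has been derived in this case.

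A slab of $n$ monolayers with level $v$ has the Fabry–Pérot resistance

$$
\frac{v^2}{4\sin^2q}\,\frac{\sin^2nq'}{\sin^2q'},\qquad 2\cos q'=v-e .
$$

The minority spin therefore has $a=0$, while

$$
c=\frac{V^2}{\eta(4-\eta)},\qquad b=4\big[(2V-e)^2-1\big]^2\,c . \tag{12}
$$

Take $V=-3/2$ and $\eta_F\le1/8$. Then every open channel has

$$
b=\frac{9\eta(2+\eta)^2}{4-\eta}<\frac43,\qquad c\ge\frac{144}{31}>4 .
$$

Since $b+\sqrt{1+b}<3$, condition (9) holds in *every* channel. The averaged GMR of this binary system is strictly negative.

The size of the effect follows from (12) as well. Put $\chi=4[4(1+V)^2-1]^2$ and suppose $\chi>0$. As $\eta_F\to0$ we have $c\to\infty$ and $b/c\to\chi$, uniformly over the channels. Hence

$$c\,\tau(0,0)\to1,\qquad c\,\tau(0,b)\to\frac1{1+\chi},\qquad c\,\tau(b,b)\to0,$$

and therefore

$$
{\rm GMR}\to\frac{\chi-1}{2}. \tag{13}
$$

For $V$ close to $-3/2$, but different from it, this limit is arbitrarily close to $-50\%$.

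### 4.5 Discussion

The inversion found here is caused by interference. Incoherent addition of resistances would omit the term $4abc$ in (4). The transmission would then be a convex function of $a+b$, and the GMR could not be negative. With coherence, the expansion behind (11) contains a penalty proportional to the *product* of the two film resistances. Summed over spin, this is $a^2+b^2$ for parallel alignment and only $2ab$ for antiparallel alignment.

This mechanism differs from the known ones. It needs neither the opposite spin asymmetries of [7] nor the induced moment of [1]. Unlike the effects in [8–10], it needs no tuning to a resonant level or to a spacer thickness, since it is present after complete phase averaging.

Results 1 and 2 also show when the explanation of [1] is needed. Within (A) and (B), the scatterers must change with the alignment if an inversion occurs in a paired stack. The same holds, to leading order, for weakly reflecting films and an impurity layer with $g\ge1$. With full channel mixing and weakly reflecting films, the new mechanism is confined to conductances below $e^2/h$ per spin. With conserved $k_\parallel$ it acts in each channel separately, and $\Delta\Gamma$ is proportional to the area.

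The limits of the results should be kept in mind. For $N>1$, isotropy is a hypothesis. Without it the conductance can depend on the order of the layers [4], and Result 1 need not hold. Parts (b) and (c) of that result concern $\Delta\Gamma$, not the ratio (1). The values $-50\%$ and $-100\%$ are approached in limits of small conductance. The levels in Section 4.4 are prescribed and not self-consistent. The current-in-plane geometry is not treated.

## 5 Conclusions

For phase-coherent multilayers with isotropic spacers, we have obtained exact answers to the sign question that was studied numerically in [1]. If the layers can be paired, the averaged conductance difference is the sum of squares (5), for any band structure, disorder strength and number of channels.

One unpaired nonmagnetic layer can reverse the sign. For weakly reflecting films the criterion is $(g-1)(g^2+3g_2)+4g_3<0$, which places the threshold between $e^2/2h$ and $e^2/h$. With opaque layers and random films the inverse GMR can come arbitrarily close to $-100\%$. An inverse GMR in a binary system thus exists at infinite lateral size, survives thickness averaging, and does not require an induced moment.
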